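\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\Xg}{\mathrm{X}_\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
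\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\srd}{\,\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\qvs}{q_{\mathrm{vs}}}
\newcommand{\Sev}{S_{\mathrm{ev}}}
\newcommand{\Scd}{S_{\mathrm{cd}}}
\newcommand{\Sac}{S_{\mathrm{ac}}}
\newcommand{\Scr}{S_{\mathrm{cr}}}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Compressible moist air: a short proof]{Compressible moist air with phase changes: a short proof of strong well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35Q86, 76N10}
\keywords{Moist atmospheric flows; compressible Navier-Stokes equations; phase changes; maximal regularity; contraction in a weak norm.}

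\begin{abstract}
A short proof is given of the two theorems of Brandt, Hieber, Ma and Z\"ochling on compressible, heat-conducting air coupled to a warm cloud model: local strong well-posedness in the $\rL^p$-$\rL^q$-setting for large data, and well-posedness on any prescribed bounded time interval for data near an equilibrium.
Both follow from one contraction argument in Eulerian coordinates.
The contraction holds in the energy norm augmented by a single boundary term, which measures the trace of the density and is controlled by the vertical momentum equation.
The phase changes enter only through their Lipschitz continuity.
An example shows that the time regularity asserted for the density in these theorems must be understood along particle paths.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a warm cloud, water occurs as vapor, as cloud droplets and as rain.
The conversions between these forms exchange latent heat with the air, and they switch on and off at thresholds.
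The model considered here goes back to Kessler \cite{Kes:69} and to Klein and Majda \cite{KM:06}, and its thermodynamics is that of Hittmeir and Klein \cite{HK:18}.
For the analysis of such models with a given velocity, or coupled to the primitive equations, see the articles of Hittmeir, Klein, Li and Titi \cite{HKLT:17,HKLT:20,HKLT:23}.

The coupling to the compressible Navier-Stokes equations was treated by Doppler, Klein, Liu and Titi \cite{DKLT:25}, who constructed local solutions for $\rH^2$-data under stress-free boundary conditions.
Brandt, Hieber, Ma and Z\"ochling \cite{BHMZ:25} considered no-slip conditions and densities in $\rH^{1,q}$.
They obtained local solutions for large data, and solutions on any given interval $[0,\tau]$ for data close to an equilibrium.
Their proof transforms the whole system to Lagrangian coordinates.
This makes the Neumann conditions nonlinear, so that boundary data and products have to be estimated in vector-valued Triebel-Lizorkin spaces.
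The result on $[0,\tau]$ then takes a second linearization, an $\mathcal{R}$-sectoriality argument, separate a priori bounds for the switch terms and a second fixed point argument.
Ma and Z\"ochling \cite{MZ:26} have since followed a similar route for a hydrostatic model.

Our purpose is to prove both theorems of \cite{BHMZ:25} without these steps.
We keep the Eulerian coordinates, so the boundary conditions stay linear and homogeneous.
Given the velocity, the temperature and the mixing ratios, we solve the continuity equation by characteristics and then solve a linear parabolic system.
For short times, this map preserves a ball in the maximal regularity space, and it is a contraction for a weaker norm.
The radius of the ball is proportional to the distance of the data from equilibrium.
Hence the theorem on $[0,\tau]$ follows by applying the local result finitely many times.
Apart from standard trace and embedding theorems, we quote only the maximal regularity of the Lam\'e and heat equations with homogeneous boundary conditions \cite{DHP:07}, on which \cite{BHMZ:25} relies as well.

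One obstacle has to be overcome.
The equation for rain water contains $\dz \log \rho$, where $\rho$ is the density of dry air, whereas a difference of two densities is controlled only without derivatives.
Integration by parts leaves the trace of this difference on the boundary, and the energy norm does not see it.
However, on a no-slip boundary, $\dt \log \rho = -\mdiv u$ is a constant multiple of the normal viscous stress.
Its time integral can therefore be estimated in $\rH^{-1/2}$ by testing the vertical momentum equation with functions that do not vanish on the boundary.
We add this one quantity to the energy norm, and the estimate closes.

Combining bounds in a strong norm with contraction in a weak one is a classical device of Kato \cite{Kat:75} and Lax.
For compressible fluids it appears in the work of Solonnikov \cite{Sol:80}, Kotschote \cite{Kot:12} and Kotschote and Zacher \cite{KZ:15}, and our scheme follows \cite{KZ:15}, including the use of reflexivity to obtain completeness.
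The construction in \cite{DKLT:25} is also an Eulerian contraction, at higher regularity.
For the $\rL^p$-$\rL^q$-theory without moisture, see also \cite{ABCF:24}.
That the normal component of the momentum equation gives information on the density near a wall is familiar from Matsumura and Nishida \cite{MN:83}.
What we add is the use of this fact, in weak form, in the contraction norm, and the reduction of the small data theorem to the local one.

Sections~\ref{sec:model} and~\ref{sec:main} contain the model and the statements.
In Section~\ref{sec:form} we write the equations in a compact form, and Section~\ref{sec:lin} treats the two linear problems.
The theorems are proved in Sections~\ref{sec:local} and~\ref{sec:global}.
Section~\ref{sec:example}, which the proofs do not use, shows why the statement on the density in \cite{BHMZ:25} has to be read along particle paths.

\section{Description of the Model}\label{sec:model}

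Let $\Omega = \T^2 \times (0,1)$, with $\T = \R/\mathbb{Z}$, be the horizontally periodic unit box, and write $z = x_3$.
The boundary $\Gamma = \T^2 \times \{0,1\}$ has outer normal $\nu \mre_3$, where $\nu = \pm 1$.
The unknowns are the dry air density $\rho$, the velocity $u$, the temperature $T$ and the mixing ratios $q_\rv$, $q_\rc$, $q_\rr$ of vapor, cloud water and rain.
We set
\[
    \rD_t = \dt + u \cdot \nabla, \qquad Q = 1 + q_\rv + q_\rc + q_\rr, \qquad P = \rho(1+q_\rv)T,
\]
and $\rL u = \mu \Delta u + (\mu+\lambda)\nabla \mdiv u$, where $\mu > 0$ and $2\mu+\lambda > 0$.
The system \cite[(2.1)]{BHMZ:25} is
\begin{equation}\label{eq:model}
    \left\{
    \begin{aligned}
        \rD_t \rho + \rho \mdiv u &= 0,\\
        \rho Q \rD_t u - \rL u &= -\nabla P + \rho q_\rr V_\rr \dz u - \rho Q g \mre_3,\\
        Q \rD_t T - \Delta T &= q_\rr V_\rr \dz T - (1+q_\rv) T \mdiv u - (T+1)(\Sev - \Scd),\\
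        \rD_t q_\rv - \Delta q_\rv &= \Sev - \Scd,\\
        \rD_t q_\rc - \Delta q_\rc &= \Scd - \Sac - \Scr,\\
        \rD_t q_\rr - \Delta q_\rr &= \rho^{-1}\dz(\rho q_\rr V_\rr) + \Sac + \Scr - \Sev,
    \end{aligned}
    \right.
\end{equation}
with the rates of evaporation, condensation, auto-conversion and collection
\[
    \begin{aligned}
        \Sev &= T\,\frac{1+q_\rv}{Q}(\qvs - q_\rv)^+ q_\rr, &\qquad \Scd &= (q_\rv - \qvs) q_\rc + (q_\rv - \qvs)^+,\\
        \Sac &= (q_\rc - 1)^+, & \Scr &= q_\rc q_\rr.
    \end{aligned}
\]
Here $g$ is a constant, and the saturation mixing ratio $\qvs = \qvs(P,T)$ is a Lipschitz function.
Of the given sedimentation velocity $V_\rr(t,x)$ we require only that $V_\rr$ and $\nabla V_\rr$ be continuous on $[0,\infty) \times \oO$.
As only bounded time intervals occur, we may and do assume that both are bounded.
The boundary and initial conditions are
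\begin{gather}
    u = 0, \quad \dz T = \dz q_\rv = \dz q_\rc = \dz q_\rr = 0 \quad \text{on } \Gamma, \label{eq:bc}\\
    (\rho,u,T,q_\rv,q_\rc,q_\rr)|_{t=0} = (\rho_0,u_0,T_0,q_{\rv,0},q_{\rc,0},q_{\rr,0}). \label{eq:ic}
\end{gather}

\section{Main Results}\label{sec:main}

Throughout, $p,q \in (1,\infty)$ satisfy
\[
    \frac{2}{p} + \frac{3}{q} < 1,
\]
so that $p > 2$ and $q > 3$, and $j$ ranges over $\{\rv,\rc,\rr\}$.
Function spaces are taken over $\Omega$, which builds in the periodicity, and the same symbols serve for vector-valued functions.
We write $\rH^{k,q}$ for the Sobolev spaces, $\rH^1 = \rH^{1,2}$, $\|\cdot\|_s$ for the norm of $\rL^s$ and $(\cdot,\cdot)$ for the inner product of $\rL^2$.
Let
\[
    \begin{aligned}
        \E_a &\coloneqq \rH^{1,p}(0,a;\rL^q) \cap \rL^p(0,a;\rH^{2,q}), \qquad \rY \coloneqq \rB^{2-2/p}_{q,p},\\
        \D_a &\coloneqq \rH^{1,p}(0,a;\rL^q) \cap \rC([0,a];\rH^{1,q}).
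    \end{aligned}
\]
By the trace theorem \cite[Thm.~III.4.10.2]{Ama:95} and Sobolev's embedding,
\begin{equation}\label{eq:emb}
    \E_a \hookrightarrow \rC([0,a];\rY), \qquad \rY \hookrightarrow \rC^1(\oO).
\end{equation}

A \emph{strong solution} on $[0,a]$ is a solution of \eqref{eq:model}--\eqref{eq:ic} with $\rho \in \D_a$ and $u,T,q_j \in \E_a$ for which the denominators $\rho$ and $Q$ are positive on $[0,a] \times \oO$.
The flow $X$ of $u$ and the density along particle paths $\tilde\rho$ are given by
\[
    \dt X(t,y) = u(t,X(t,y)), \qquad X(0,y) = y, \qquad \tilde\rho(t,y) \coloneqq \rho(t,X(t,y)).
\]

\begin{thm}[Local strong well-posedness]\label{thm:local}
Let $\rho_0 \in \rH^{1,q}$, let $u_0,T_0,q_{j,0} \in \rY$ satisfy \eqref{eq:bc}, and assume that $\rho_0 > 0$ and $1 + q_{\rv,0} + q_{\rc,0} + q_{\rr,0} > 0$ on $\oO$.
Then, for some $a > 0$, there is a unique strong solution on $[0,a]$.
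It satisfies $\tilde\rho \in \rH^{1,p}(0,a;\rH^{1,q})$, and $\rho$ lies between two positive constants.
If the $q_{j,0}$ are positive on $\oO$, then $a$ can be chosen such that the $q_j$ lie between positive constants as well.
\end{thm}

Given constants $\bar\rho > 0$ and $\bar T, \bar q \ge 0$, we abbreviate
\begin{equation}\label{eq:U}
    U \coloneqq (u,\, T - \bar T,\, q_\rv - \bar q,\, q_\rc - 1,\, q_\rr),
\end{equation}
and $U_0$ is formed in the same way from the initial data.
The state $\rho = \bar\rho$, $U = 0$ is an equilibrium if
\begin{equation}\label{eq:equil}
    g = 0 \quad \text{and} \quad \qvs\bigl(\bar\rho(1+\bar q)\bar T, \bar T\bigr) = \bar q.
\end{equation}

\begin{thm}[Small data on an arbitrary time interval]\label{thm:global}
Assume \eqref{eq:equil}.
For every $\tau \in (0,\infty)$ there are $\delta_0, C > 0$ with the following property.
If the initial data satisfy \eqref{eq:bc} and
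\[
    \|\rho_0 - \bar\rho\|_{\rH^{1,q}} + \|U_0\|_{\rY} \le \delta \le \delta_0,
\]
then there is a unique strong solution on $[0,\tau]$.
It satisfies $\rho \ge \bar\rho/2$ and
\[
    \|\rho - \bar\rho\|_{\D_\tau} + \|\tilde\rho - \bar\rho\|_{\rH^{1,p}(0,\tau;\rH^{1,q})} + \|U\|_{\E_\tau} + \|U\|_{\rL^\infty(0,\tau;\rY)} \le C\delta.
\]
\end{thm}

\begin{rem}\label{rem:comparison}
These are Theorems~3.1 and~3.2 of \cite{BHMZ:25}, with slightly weaker hypotheses and one necessary correction.
\begin{enumerate}[(i)]
    \item The local theorem is stated there for $q_{j,0} > 0$.
    The small data theorem is stated for $\qvs \equiv \bar q = 0$, with a remark allowing other constants, and the assumption $g = 0$ is made at the beginning of \cite[Sec.~7]{BHMZ:25}.
    \item In \cite{BHMZ:25}, the regularity $\rH^{1,p}(0,a;\rH^{1,q})$ and the corresponding bounds are derived for $\tilde\rho$, but stated for $\rho$.
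    For $\rho$ itself they are false in general, by Proposition~\ref{prop:example}.
    We therefore state them for $\tilde\rho$.
    All other assertions hold in Eulerian coordinates, as stated there.
\end{enumerate}
\end{rem}

\section{The Model in Quasilinear Form}\label{sec:form}

Fix $\bar\rho$, $\bar T$ and $\bar q$; for Theorem~\ref{thm:local} any choice will do.
With $U$ from \eqref{eq:U}, our unknown is
\[
    Z = (\sigma,U), \qquad \sigma \coloneqq \log(\rho/\bar\rho),
\]
which takes values in $\R \times \R^7$.
Note that $Q = Q(Z)$ is affine, and that $\sigma \in \D_a$ if and only if $\rho \in \D_a$ and $\rho > 0$ on $[0,a] \times \oO$.
Put
\[
    M(Z) = \diag(\rho Q \Id_3, Q,1,1,1), \qquad \cA = \diag(\rL,\Delta,\Delta,\Delta,\Delta),
\]
and write \eqref{eq:bc} as $\cB U = 0$.
Then \eqref{eq:model}--\eqref{eq:ic} becomes
\begin{align}
    \dt \sigma + u \cdot \nabla \sigma &= -\mdiv u, & \sigma(0) &= \sigma_0, \label{eq:sigma}\\
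    M(Z)\dt U - \cA U &= F(Z), \qquad \cB U = 0, & U(0) &= U_0, \label{eq:par}
\end{align}
where
\[
    F(Z) = f(t,x,Z) + \sum_{k=1}^3 B_k(t,x,Z)\,\partial_k Z.
\]
The vector $f$ collects the gravity term, the term $q_\rr \dz V_\rr$ and all terms containing a conversion rate.
Each remaining term, convection included, is a first derivative of $Z$ times a polynomial in $\mre^\sigma$, $U$ and $V_\rr$.
These polynomials are the entries of the $7 \times 8$ matrices $B_k$.
All we need to know about the nonlinearities is the following.

\begin{enumerate}[label=(S)]
    \item For $Z$ in a compact convex subset of $\{Q > 0\} \subset \R^8$, and uniformly in $(t,x)$, the matrix $M$ is smooth and positive definite, $f$ is bounded and Lipschitz in $Z$, and the $B_k$ are bounded and Lipschitz in $(x,Z)$.
\end{enumerate}

We set $f_0 \coloneqq \sup_{t,x} |f(t,x,0)|$; under \eqref{eq:equil} we have $f_0 = 0$.
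Initial values are taken from $\Xg \coloneqq \rH^{1,q} \times \rY$, with the sum norm, and more precisely from the sets
\[
    \cI_K \coloneqq \bigl\{ Z_0 = (\sigma_0,U_0) \in \Xg : \ \cB U_0 = 0, \ \|Z_0\|_{\Xg} \le K, \ Q(Z_0) \ge 1/K \bigr\}, \qquad K \ge 1.
\]

Next, we record Green's formula for $\cA$.
Split $W = (w,W')$ and $\phi = (\varphi,\phi')$ according to $\R^7 = \R^3 \times \R^4$, and let
\[
    \fa(W,\phi) \coloneqq \mu(\nabla w,\nabla\varphi) + (\mu+\lambda)(\mdiv w,\mdiv\varphi) + (\nabla W',\nabla\phi').
\]
If $W \in \rH^{2,q}$ satisfies $\cB W = 0$, then for all $\phi \in \rH^1$,
\begin{equation}\label{eq:green}
    -(\cA W,\phi) = \fa(W,\phi) - \int_\Gamma \bigl(\mu\,\dz w \cdot \varphi + (\mu+\lambda)\varphi_3 \mdiv w\bigr)\nu \srd S.
\end{equation}
For such $W$ we also have $\|\nabla w\|_2^2 = \|\mdiv w\|_2^2 + \|\curl w\|_2^2$, and hence
\begin{equation}\label{eq:coercive}
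    \fa(W,W) \ge c_0 \|\nabla W\|_2^2, \qquad c_0 \coloneqq \min\{1,\mu,2\mu+\lambda\}.
\end{equation}

Finally, we will use the two inequalities
\begin{gather}
    \|h\psi\|_2 \le C\|h\|_q \|\psi\|_{\rH^1}, \label{eq:prod}\\
    \sup_{t \le a}\|U(t)\|_{\rY} \le C\bigl(\|U(0)\|_{\rY} + \|U\|_{\E_a}\bigr), \quad \text{with $C$ independent of $a$.} \label{eq:trace}
\end{gather}
The first follows from $\rH^1 \hookrightarrow \rL^6$ and $q > 3$.
For the second, subtract from $U$ an extension of $U(0)$ to $\E_\infty$, reflect the difference evenly at $t = a$, continue it by zero for $t > 2a$, and apply the trace theorem on the half-line.

\section{Linear Theory}\label{sec:lin}

We first solve the continuity equation for a given velocity.

\begin{lem}\label{lem:transport}
Let $\sigma_0 \in \rH^{1,q}$, let $u \in \E_a$ vanish on $\Gamma$, and let $R$ be an upper bound for $a$, $\|\sigma_0\|_{\rH^{1,q}}$, $\|u(0)\|_{\rY}$ and $\|u\|_{\E_a}$.
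\begin{enumerate}[(i)]
    \item Problem \eqref{eq:sigma} has a unique solution $\sigma \in \D_a$, and
    \[
        \|\sigma\|_{\D_a} + \|\sigma \circ X\|_{\rH^{1,p}(0,a;\rH^{1,q})} \le C_R\bigl(\|\sigma_0\|_{\rH^{1,q}} + \|u\|_{\E_a}\bigr).
    \]
    \item If $\sigma_1$, $\sigma_2$ belong to two such velocities $u_1$, $u_2$ and the same $\sigma_0$, then for $t \le a$,
    \begin{gather*}
        \|(\sigma_1 - \sigma_2)(t)\|_2 \le C_R \|u_1 - u_2\|_{\rL^2(0,a;\rH^1)},\\
        (\sigma_1 - \sigma_2)(t) = -\int_0^t \mdiv(u_1 - u_2) \srd s \quad \text{on } \Gamma.
    \end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:emb} and \eqref{eq:trace}, $u$ and $\nabla u$ are continuous and bounded by $C_R$.
As $u$ vanishes on $\Gamma$, the flow fixes $\Gamma$ pointwise, and $(t,y) \mapsto (t,X(t,y))$ is a $\rC^1$-diffeomorphism of $[0,a] \times \oO$ with $|(\nabla X)^{\pm 1}| \le \exp(a\sup|\nabla u|)$.
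Composition with $X(t)$ or $X(t)^{-1}$ is therefore bounded by $C_R$ on $\rL^2$ and on $\rH^{1,q}$.
It is strongly continuous in $t$, as one checks on smooth functions.
Moreover, the chain rule gives
\begin{equation}\label{eq:chain}
    \dt(h \circ X) = (\dt h + u \cdot \nabla h) \circ X \qquad \text{for } h \in \rH^1((0,a) \times \Omega).
\end{equation}
Thus \eqref{eq:sigma} is equivalent to
\begin{equation}\label{eq:formula}
    \sigma(t) \circ X(t) = \sigma_0 - \int_0^t (\mdiv u)(s) \circ X(s) \srd s.
\end{equation}
This yields existence, uniqueness, the bound for $\sigma \circ X$ and the bound for $\sigma$ in $\rC([0,a];\rH^{1,q})$.
The bound for $\dt\sigma$ is read off from \eqref{eq:sigma}.

The identity in (ii) is the trace of \eqref{eq:formula} on $\Gamma$.
For the inequality, observe that
\[
    (\dt + u_1 \cdot \nabla)(\sigma_1 - \sigma_2) = -\mdiv(u_1 - u_2) - (u_1 - u_2) \cdot \nabla\sigma_2.
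\]
By \eqref{eq:prod} and (i), the right-hand side is bounded in $\rL^2$ by $C_R\|u_1 - u_2\|_{\rH^1}$.
Now integrate \eqref{eq:chain} for the flow of $u_1$.
\end{proof}

For the parabolic part we quote the following special case of a theorem of Denk, Hieber and Pr\"uss \cite[Thm.~2.3]{DHP:07}.

\begin{quote}
Let $D \subset \R^3$ be a bounded smooth domain, $A$ a second order system with coefficients in $\rC(\overline D)$, and $B$ the Dirichlet trace or a first order boundary operator with smooth coefficients.
Assume that the eigenvalues of the principal symbol of $A$ have positive real part for $\xi \ne 0$, and that $(A,B)$ satisfies the Lopatinskii-Shapiro condition.
Then for all $G \in \rL^p(0,1;\rL^q(D))$ and $W_0 \in \rB^{2-2/p}_{q,p}(D)$ with $BW_0 = 0$, the problem $\dt W + AW = G$, $BW = 0$, $W(0) = W_0$ has a unique solution in $\rH^{1,p}(0,1;\rL^q(D)) \cap \rL^p(0,1;\rH^{2,q}(D))$.
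\end{quote}

This applies to $\Omega$, because $\oO$ is diffeomorphic to a closed toroidal shell in $\R^3$ and the hypotheses are invariant under a smooth change of the independent variables.
For positive $m \in \rC(\oO)$, the hypotheses hold for $-m^{-1}\rL$ with Dirichlet conditions and for $-m^{-1}\Delta$ with Neumann conditions.
Indeed, the symbols are symmetric and at least $c_0|\xi|^2/m$.
For the Lopatinskii-Shapiro condition, let $v$ be a decaying solution of the homogeneous half-line problem with frozen coefficients and spectral parameter $\zeta$, $\operatorname{Re}\zeta \ge 0$.
Testing with $\bar v$ as in \eqref{eq:coercive} gives $m \operatorname{Re}\zeta \int |v|^2 + c_0 \int |v'|^2 \le 0$, so $v = 0$.

\begin{lem}\label{lem:maxreg}
For each $K \ge 1$ there is $N \ge 1$ with the following property.
Let $a \le 1$ and $Z_0 \in \cI_K$, and let $M$ be a continuous matrix function on $[0,a] \times \oO$ with $|M - M(Z_0)| \le 1/N$.
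Then for every $G \in \rL^p(0,a;\rL^q)$, the problem
\[
    M\dt W - \cA W = G, \qquad \cB W = 0, \qquad W(0) = U_0
\]
has a unique solution $W \in \E_a$, and $\|W\|_{\E_a} \le N\bigl(\|G\|_{\rL^p(0,a;\rL^q)} + \|U_0\|_{\rY}\bigr)$.
\end{lem}

\begin{proof}
For $M = M(Z_0)$ and $a = 1$, the system splits into five problems of the type just discussed.
Hence $W \mapsto (M(Z_0)\dt W - \cA W, W(0))$ is an isomorphism from $\E_1 \cap \ker\cB$ onto $\rL^p(0,1;\rL^q) \times (\rY \cap \ker\cB)$.
It depends continuously on $Z_0$ with respect to the supremum norm, and so does its inverse.
The set $\cI_K$ is compact for this norm, since it is bounded, closed and convex in the reflexive space $\Xg$, which embeds compactly into $\rC(\oO)$.
So the inverses have a common bound $N/2$.

For $a < 1$, extending $G$ by zero gives a solution with the same bound, and uniqueness follows by testing with $W$ and using \eqref{eq:coercive}.
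Finally, $(M - M(Z_0))\dt$ is a perturbation of norm at most $1/N$, which is absorbed by a Neumann series.
\end{proof}

\section{Local Strong Well-Posedness}\label{sec:local}

Both theorems will be deduced from the next statement.

\begin{prop}\label{prop:core}
For each $K \ge 1$ there are $a_K \in (0,1]$ and $\Lambda_K \ge 1$ such that, for $Z_0 \in \cI_K$ and $a \le a_K$, there is a strong solution on $[0,a]$ with
\[
    \|U\|_{\E_a} + \sup_{t \le a}\|Z(t)\|_{\Xg} \le \Lambda_K\bigl(\|Z_0\|_{\Xg} + f_0\bigr).
\]
The same holds, with the same constants, for any other initial time.
On any interval, strong solutions are determined by their initial values.
\end{prop}

Fix $K$ and $Z_0 \in \cI_K$, and take $N$ from Lemma~\ref{lem:maxreg}.
For $a \le 1$ and $\|Z_0\|_{\Xg} + f_0 \le r \le K + f_0$, consider
\[
    \B \coloneqq \bigl\{ U \in \E_a : \ \cB U = 0, \ U(0) = U_0, \ \|U\|_{\E_a} \le 2Nr \bigr\}.
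\]
This set is not empty, by Lemma~\ref{lem:maxreg} with $G = 0$.
Given $U \in \B$, let $\sigma$ solve \eqref{eq:sigma}, put $Z = (\sigma,U)$, and define $\Phi(U) \coloneqq W$ by
\begin{equation}\label{eq:Phi}
    M(Z)\dt W - \cA W = F(Z), \qquad \cB W = 0, \qquad W(0) = U_0.
\end{equation}
In this section, the constants $C$ and the meaning of ``small $a$'' depend on $K$ and the parameters of the model, but not on $a$, $r$ or $Z_0$.

\subsection{Nonlinear estimates}

\begin{lem}\label{lem:selfmap}
For small $a$, the map $\Phi$ is well defined and $\Phi(\B) \subset \B$.
\end{lem}

\begin{proof}
Let $U \in \B$.
By \eqref{eq:trace} and Lemma~\ref{lem:transport}(i),
\begin{equation}\label{eq:bound}
    \sup_{t \le a}\|Z(t)\|_{\Xg} + \|\dt Z\|_{\rL^p(0,a;\rL^q)} \le Cr.
\end{equation}
Thus $Z(t) - Z_0$ is bounded by $C$ in $\rH^{1,q}$ and by $Ca^{1-1/p}$ in $\rL^q$.
The Gagliardo-Nirenberg inequality gives $\|Z(t) - Z_0\|_\infty \le Ca^{(1-1/p)(1-3/q)}$.
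For small $a$ it follows that
\[
    |Z| \le C, \qquad Q(Z) \ge \frac{1}{2K}, \qquad |M(Z) - M(Z_0)| \le \frac{1}{N}.
\]
So Lemma~\ref{lem:maxreg} applies to \eqref{eq:Phi}, and (S) applies with one compact convex set for all $U \in \B$.
In particular, $|F(Z)| \le f_0 + C|Z| + C|\nabla Z|$, whence
\[
    \|F(Z)\|_{\rL^p(0,a;\rL^q)} \le Ca^{1/p}r \le r
\]
for small $a$.
We conclude that $\|\Phi(U)\|_{\E_a} \le 2Nr$.
\end{proof}

We turn to the weak norm.
The energy norm and a version of the $\rH^{-1/2}(\Gamma)$-norm are
\[
    \|\phi\|_{\V} \coloneqq \|\phi\|_{\rL^\infty(0,a;\rL^2)} + \|\phi\|_{\rL^2(0,a;\rH^1)},
    \qquad
    |h|_\Gamma \coloneqq \sup_{\|\psi\|_{\rH^1} \le 1} \int_\Gamma h\psi\nu \srd S.
\]
For $U \in \E_a$ with velocity part $u$, we define
\[
    \|U\|_* \coloneqq \|U\|_{\V} + \sup_{t \le a}\,\Bigl|\int_0^t \mdiv u \srd s\Bigr|_\Gamma.
\]

\begin{lem}\label{lem:contraction}
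For small $a$, we have $\|\Phi(U_1) - \Phi(U_2)\|_* \le \frac12\|U_1 - U_2\|_*$ for all $U_1,U_2 \in \B$.
\end{lem}

\begin{proof}
Let $Z_i = (\sigma_i,U_i)$, $W_i = \Phi(U_i)$ and $M_i = M(Z_i)$.
In this proof, $Z = (\sigma,U)$ and $W = (w,W')$ denote the differences $Z_1 - Z_2$ and $W_1 - W_2$.
Lemma~\ref{lem:transport}(ii) shows that
\begin{equation}\label{eq:diffZ}
    \|Z(t)\|_2 + |\sigma(t)|_\Gamma \le C\|U\|_* \qquad \text{for } t \le a.
\end{equation}
Moreover, $W(0) = 0$, $\cB W = 0$ and
\begin{equation}\label{eq:diffW}
    M_1\dt W - \cA W = H \coloneqq F(Z_1) - F(Z_2) - (M_1 - M_2)\dt W_2.
\end{equation}

\emph{Step 1: The right-hand side.}
Let $b_k$ be the first column of $B_k(t,x,Z_1)$.
By (S),
\[
    \Bigl|H - \sum_{k} b_k\,\partial_k\sigma\Bigr| \le C\bigl(1 + |\nabla Z_2| + |\dt W_2|\bigr)|Z| + C|\nabla U|.
\]
By (S) and \eqref{eq:bound}, $\|b_k(t)\|_{\rH^{1,q}} \le C$.
For $\phi \in \rH^1$, we thus get $\|b_k \cdot \phi\|_{\rH^1} \le C\|\phi\|_{\rH^1}$ from \eqref{eq:prod}, so that
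\[
    \sum_k (b_k\,\partial_k\sigma,\phi) = -\sum_k \bigl(\sigma,\partial_k(b_k \cdot \phi)\bigr) + \int_\Gamma \sigma\,(b_3 \cdot \phi)\,\nu \srd S
\]
is bounded in modulus by $C(\|\sigma\|_2 + |\sigma|_\Gamma)\|\phi\|_{\rH^1}$.
Using \eqref{eq:prod}, \eqref{eq:bound} and \eqref{eq:diffZ}, we obtain for almost every $t$
\[
    \begin{aligned}
        |(H,\phi)| &\le C\bigl(1 + \|\dt W_2\|_q\bigr)\|U\|_*\|\phi\|_{\rH^1} + C\|\nabla U\|_2\|\phi\|_2,\\
        |((\dt M_1)W,\phi)| &\le C\|\dt Z_1\|_q\|W\|_*\|\phi\|_{\rH^1}.
    \end{aligned}
\]
The functions $1 + \|\dt W_2\|_q$ and $\|\dt Z_1\|_q$ are bounded by $C$ in $\rL^p(0,a)$, hence by $Ca^{1/2-1/p}$ in $\rL^2(0,a)$.
Also, $\int_0^a \|\nabla U\|_2 \srd t \le a^{1/2}\|U\|_*$.
Therefore, for time-dependent $\phi$ subject to no boundary condition,
\begin{equation}\label{eq:key}
    \int_0^a \bigl(|(H,\phi)| + |((\dt M_1)W,\phi)|\bigr) \srd t \le C\eps\|\phi\|_{\V},
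\end{equation}
where $\eps \coloneqq a^{1/2-1/p}(\|U\|_* + \|W\|_*)$.

\emph{Step 2: The energy norm.}
Test \eqref{eq:diffW} with $W$.
The boundary term in \eqref{eq:green} vanishes, and \eqref{eq:key} gives
\[
    \tfrac12(M_1W,W)(t) + \int_0^t \fa(W,W) \srd s = \int_0^t \bigl(H + \tfrac12(\dt M_1)W, W\bigr) \srd s \le C\eps\|W\|_{\V}.
\]
By (S) and \eqref{eq:coercive}, it follows that $\|W\|_{\V} \le C\eps$.

\emph{Step 3: The boundary term.}
Let $\psi = \psi(x)$ satisfy $\|\psi\|_{\rH^1} \le 1$, and test \eqref{eq:diffW} with $\phi = (\psi\mre_3,0)$.
Since $w$ vanishes on $\Gamma$, we have $\dz w_3 = \mdiv w$ there.
The boundary integral in \eqref{eq:green} is thus $(2\mu+\lambda)\int_\Gamma (\mdiv w)\,\psi\nu \srd S$.
Integrating in time, we find
\begin{multline*}
    (2\mu+\lambda)\int_\Gamma \Bigl(\int_0^t \mdiv w \srd s\Bigr)\psi\nu \srd S\\
    = (M_1W,\phi)(t) + \int_0^t \fa(W,\phi) \srd s - \int_0^t \bigl(H + (\dt M_1)W,\phi\bigr) \srd s.
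\end{multline*}
As $\|\phi\|_{\V} \le 2$, the right-hand side is at most $C\|W\|_{\V} + C\eps$ by \eqref{eq:key}.

Steps 2 and 3 together yield $\|W\|_* \le Ca^{1/2-1/p}(\|U\|_* + \|W\|_*)$.
Since $p > 2$, the factor $Ca^{1/2-1/p}$ is at most $1/3$ for small $a$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Choose $a_K$ such that Lemmas~\ref{lem:selfmap} and~\ref{lem:contraction} hold for $a \le a_K$.
We claim that $\B$ is complete for $\|\cdot\|_*$.
Since $\B$ is bounded, closed and convex in the reflexive space $\E_a$, a $\|\cdot\|_*$-Cauchy sequence $(U_n)$ in $\B$ has a subsequence $(U_{n_k})$ converging weakly in $\E_a$ to some $U \in \B$.
The norm $\|\cdot\|_*$ is continuous on $\E_a$, hence weakly lower semicontinuous.
So $\|U_n - U\|_* \le \liminf_k \|U_n - U_{n_k}\|_*$, which tends to $0$ as $n \to \infty$.

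By Banach's theorem, $\Phi$ has exactly one fixed point in $\B$, and it gives a strong solution.
For $r = \|Z_0\|_{\Xg} + f_0$, the asserted estimate follows from \eqref{eq:bound} and the definition of $\B$.
The initial time plays no role, because (S) is uniform in $t$.

For uniqueness, let two strong solutions on $[0,b]$ have the same initial value, and suppose that the largest time $t_0$ up to which they agree is less than $b$.
By \eqref{eq:emb}, their common value at $t_0$ lies in some $\cI_K$.
Take $t_0$ as initial time and $r = K + f_0$.
The $\E_a$-norm of a fixed function tends to $0$ with $a$, so the $U$-parts of both solutions lie in $\B$ once $a$ is small enough.
By the uniqueness in Lemmas~\ref{lem:transport} and~\ref{lem:maxreg}, both are fixed points of $\Phi$.
Hence the solutions agree beyond $t_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
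The hypotheses say that $Z_0 \in \cI_K$ for some $K$, so Proposition~\ref{prop:core} gives existence and uniqueness.
Since $\sigma$ is bounded, $\rho = \bar\rho\,\mre^\sigma$ lies between positive constants.
By Lemma~\ref{lem:transport}(i), $\sigma \circ X$ belongs to the Banach algebra $\rH^{1,p}(0,a;\rH^{1,q})$, and then so does $\tilde\rho = \bar\rho\,\mre^{\sigma \circ X}$.
The last assertion follows from the continuity of $q_j$ on $[0,a] \times \oO$.
\end{proof}

\section{Well-Posedness on Arbitrary Time Intervals for Small Data}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By \eqref{eq:equil}, we have $f_0 = 0$.
Since $Q(0) = 2 + \bar q$, there is $\eta \in (0,1]$ such that $\|Z\|_{\Xg} \le \eta$ implies $Q(Z) \ge 1$ and $|\sigma| \le \log 2$.
Any such $Z$ with $\cB U = 0$ belongs to $\cI_1$.
Take $a_1$ and $\Lambda = \Lambda_1$ from Proposition~\ref{prop:core}, and choose $n \in \mathbb{N}$ with $a \coloneqq \tau/n \le a_1$.
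If $\delta_0$ is small enough, then $\|Z_0\|_{\Xg} \le C\delta \le \eta\Lambda^{-n}$.

Apply Proposition~\ref{prop:core} successively on the intervals $[(k-1)a,ka]$, $k = 1,\dots,n$.
This is possible because, by induction, $\|Z(t)\|_{\Xg} \le \Lambda^k\|Z_0\|_{\Xg} \le \eta$ on the $k$-th interval, so that $Z(ka) \in \cI_1$.
The pieces form a strong solution on $[0,\tau]$.
It is unique, it satisfies $\rho \ge \bar\rho/2$, and
\[
    \|U\|_{\E_\tau} + \sup_{t \le \tau}\|Z(t)\|_{\Xg} \le n\Lambda^n\|Z_0\|_{\Xg} \le C\delta,
\]
where $C$ now depends on $\tau$.
By Lemma~\ref{lem:transport}(i), $\sigma$ and $\sigma \circ X$ are bounded by $C\delta$ in $\D_\tau$ and $\rH^{1,p}(0,\tau;\rH^{1,q})$, respectively.
Both spaces are Banach algebras, so the same bounds hold for $\rho - \bar\rho = \bar\rho(\mre^\sigma - 1)$ and $\tilde\rho - \bar\rho = \bar\rho(\mre^{\sigma \circ X} - 1)$.
\end{proof}

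\section{Time Regularity of the Density}\label{sec:example}

It remains to justify Remark~\ref{rem:comparison}(ii).
Let $\chi \in \rC_c^\infty(0,1)$ equal $1$ on $[\frac14,\frac34]$.
For $\eps > 0$ and $x_1 \in [-\frac12,\frac12]$, put
\[
    \rho_0 = \bar\rho + \eps|x_1|, \qquad u_0 = \eps\chi(z)\mre_1, \qquad (T_0,q_{\rv,0},q_{\rc,0},q_{\rr,0}) = (\bar T,\bar q + \eps,1,\eps).
\]
For small $\eps$, these data are admissible in both theorems, here and in \cite{BHMZ:25}.

\begin{prop}\label{prop:example}
The strong solution with these data does not satisfy $\nabla\rho \in \rH^{1,p}(0,a;\rL^q)$ for any $a > 0$.
\end{prop}

\begin{proof}
Otherwise, $\|\nabla\rho(t) - \nabla\rho_0\|_q = O(t^{1-1/p})$ as $t \to 0$.
By Theorem~\ref{thm:local}, we also have $\|\nabla\tilde\rho(t) - \nabla\rho_0\|_q = O(t^{1-1/p})$.
Since $\nabla\tilde\rho = (\nabla X)^\top (\nabla\rho) \circ X$ and $\nabla X = \Id_3 + O(t)$ uniformly, it follows that
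\[
    \|(\nabla\rho_0) \circ X(t) - \nabla\rho_0\|_q = O(t^{1-1/p}).
\]
On the other hand, $X(t,y) = y + tu_0(y) + o(t)$ uniformly in $y$.
For small $t$, the set $\{-\eps t/2 < y_1 < 0,\ \frac14 < y_3 < \frac34\}$, on which $\partial_1\rho_0 = -\eps$, is therefore mapped into $\{0 < x_1 < \frac12\}$, on which $\partial_1\rho_0 = \eps$.
So the norm above is at least $2\eps(\eps t/4)^{1/q}$.
This is impossible, because $1/q < 1 - 1/p$.
\end{proof}

\end{document}
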